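\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{defin}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{obs}[thm]{Observation}
\newtheorem{str}[thm]{Strategy}
\DeclareMathOperator{\exc}{exc}

\begin{document}

\title[The Waiter-Client Triangle-Factor Game]{The Waiter-Client Triangle-Factor Game up to a Single Round}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the Waiter-Client triangle-factor game on $K_n$, where $3$ divides $n$, Waiter repeatedly offers two unclaimed edges. Client keeps one of them and returns the other to Waiter. Waiter wants Client's edges to contain a triangle-factor as early as possible, and Client wants to postpone this.

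By results of Clemens et al.\ and of Dvo\v{r}\'ak, the game lasts between $\frac76n$ and $\frac76n+o(n)$ rounds under optimal play. We improve both bounds and determine the duration to within one round: for every $n\geq 2\cdot10^6$ divisible by $3$, it is either $\lfloor\frac76n\rfloor+3$ or $\lfloor\frac76n\rfloor+4$.
\end{abstract}

\maketitle

\section{Introduction}

In a \textit{positional game}, two players share out the elements of a finite board $X$, and the outcome is decided by a family $\mathcal F$ of winning subsets of $X$. The books of Beck \cite{beck} and of Hefetz, Krivelevich, Stojakovi\'c and Szab\'o \cite{hkss} give an account of the subject.

We are concerned with \textit{unbiased Waiter-Client games}. A round of such a game consists of Waiter offering two unclaimed elements of $X$, of which Client takes one and Waiter receives the other. Waiter wins once Client owns a member of $\mathcal F$. We write $\tau_{WC}(\mathcal F,1)$ for the least number of rounds within which she can guarantee a win, and set it to $\infty$ if she cannot win. For Waiter-Client games on the edges of $K_n$, see for instance \cite{adamski,bhkl,clemens,dvorak2}.

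Clemens, Gupta, Hamann, Haupt, Mikala\v{c}ki and Mogge \cite{clemens} showed that Waiter can force a perfect matching or a Hamilton cycle while wasting just one round. Triangle-factors behave differently. For $n$ divisible by $3$, let $\mathcal F_{n,K_3-\text{fac}}$ be the family of triangle-factors of $K_n$, and abbreviate $\tau(n)=\tau_{WC}(\mathcal F_{n,K_3-\text{fac}},1)$. In the following theorem the upper bound is due to Clemens et al.\ \cite{clemens}. The lower bound, which they conjectured asymptotically, is due to Dvo\v{r}\'ak \cite{dvorak}.

\begin{thm}\label{known}
For large $n$ divisible by $3$, we have $$\frac76n\leq\tau(n)\leq\frac76n+o(n).$$
\end{thm}

The strategy behind the upper bound absorbs the last vertices into a clique built in advance (see also \cite[Section 4]{dvorak2}). This method can give a bounded error term, but a large one. We improve both sides of Theorem \ref{known}, leaving only two possible values.

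\begin{thm}\label{main}
For every positive $n$ divisible by $3$, we have $$\tau(n)\geq\Big\lfloor\frac76n\Big\rfloor+3.$$ If moreover $n\geq2\cdot10^6$, then $$\tau(n)\leq\Big\lfloor\frac76n\Big\rfloor+4.$$
\end{thm}

We do not decide which of the two values is the true one. We do show that for large $n$ the answer depends only on the parity of $n$ (Corollary \ref{periodic}).

The lower bound builds on Dvo\v{r}\'ak's idea of counting crucial edges. We show that Client can save one crucial edge and, with the same strategy, make the end of the game expensive for Waiter. The upper bound uses the idea of Clemens et al.\ of forcing two triangles in seven rounds. In place of a clique, we reuse edges that this procedure wastes anyway, and they let Waiter deal with the last three vertices in seven rounds.

Section \ref{sec2} contains definitions and structural lemmas. We prove the lower bound of Theorem \ref{main} in Section \ref{sec3}, and the upper bound in Section \ref{sec4}.

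\section{Triangle trees and crucial edges in the graph of Client}\label{sec2}

Write $n=3m$. An edge is \textit{free} if neither player has claimed it. A \textit{factor} of a vertex set $U$ is a partition of $U$ into triangles of $K_n$, and we identify it with its edge set. A graph \textit{has a factor} if it contains a factor of its vertex set.

\begin{obs}\label{cut}
Let $F$ be a factor of a set containing $U$, where $3$ divides $|U|$. If some edge of $F$ leaves $U$, then at least four do.
\end{obs}

\begin{proof}
The number of triangles of $F$ that meet both $U$ and its complement cannot be exactly one. Each such triangle has two edges leaving $U$.
\end{proof}

Let $H$ be a connected graph with a factor $F$. Contracting the triangles of $F$ gives a connected loopless multigraph $H/F$, whose edges are those of $H$ outside $F$. Its cycle rank is $$\exc(H)=|E(H)|-\frac43|V(H)|+1,$$ which we call the \textit{excess} of $H$. If $\exc(H)=0$, we call $H$ a \textit{triangle tree}. In a triangle tree, every edge outside $F$ is a bridge and the only cycles are the triangles of $F$. These are the extremal graphs of \cite[Observation 2.1]{dvorak}.

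\begin{lemma}\label{two}
If a connected graph $H$ has two different factors $F$ and $F'$, then $\exc(H)\geq3$. In the case of equality, $F$ and $F'$ agree outside a set $U$ of six vertices, every edge of $H[U]$ belongs to $F\cup F'$, and every edge of $H$ that is neither inside $U$ nor in $F$ is a bridge.
\end{lemma}

\begin{proof}
Let $s\geq2$ be the number of triangles of $F$ that are not in $F'$. Their vertices are covered by $s$ triangles of $F'$, each with at least two edges outside $F$. So $H/F$ has a subgraph with $s$ vertices and at least $2s$ edges, and its cycle rank is at least $s+1\geq3$.

If equality holds, then $s=2$, this subgraph consists of exactly four parallel edges, and no other edge of $H/F$ lies on a cycle. This gives the remaining statements.
\end{proof}

\begin{lemma}\label{partition}
Suppose the vertices of a triangle tree are partitioned into connected sets whose sizes are divisible by $3$. Then each triangle lies within one of the sets.
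\end{lemma}

\begin{proof}
Deleting the edges of a triangle $xyz$ leaves three components $V_x,V_y,V_z$, each with $1$ vertex modulo $3$. Let $A$ be the set of the partition containing $x$, and let $w\in\{x,y,z\}$. If $w\notin A$, then $A$ misses $V_w$. If $w\in A$, then $V_w\setminus A$ is a union of sets of the partition, so $|A\cap V_w|\equiv1\pmod3$. Hence $|A|\equiv|A\cap\{x,y,z\}|\pmod3$, and $A$ contains the whole triangle.
\end{proof}

The first notion below is a variant of one from \cite{dvorak}.

\begin{defin}
A free edge $e$ is \textit{crucial} if its ends lie in one component $C$ of Client's graph and $C+e$ is a triangle tree. An offered edge is \textit{ripening} if, by taking it, Client would make some edge crucial for the first time in the game.
\end{defin}

As $C$ is connected, a crucial edge $e$ lies in a triangle of $C+e$, and each triangle of $C+e$ spans a connected subgraph of $C$. By Lemma \ref{partition}, a component therefore has at most one crucial edge. So at most one edge becomes crucial in any round. A component which is already a triangle tree has no crucial edge, so a crucial edge is never ripening.

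List the edges that are ever crucial as $e_1,e_2,\dots$, in the order in which they first become so. Let $V_i$ be the vertex set of the component of $e_i$ at that moment. At any time, call a vertex \textit{old} if it lies in one of the sets $V_i$ defined so far, and \textit{new} otherwise. The next lemma corresponds to the key lemma of \cite{dvorak}, and we include a short proof.

\begin{lemma}\label{count}
In each component of Client's graph, the number of old vertices is divisible by $3$. Moreover, $V_i$ contains at least three vertices outside $\bigcup_{j<i}V_j$. In particular, at most $m$ edges are ever crucial.
\end{lemma}

\begin{proof}
Components only grow. So each $V_j$ stays within one component, and for $j<i$ the set $V_j$ is either contained in $V_i$ or disjoint from it. All these sets have sizes divisible by $3$. This proves the first statement, and shows that $|V_i\setminus\bigcup_{j<i}V_j|$ is divisible by $3$.

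Suppose that this number is zero. Then $V_i$ is a disjoint union of some earlier sets $V_j$. Split each of them into the triangles of its own triangle tree. The resulting triples are connected in Client's graph, so by Lemma \ref{partition} they are the triangles of the triangle tree on $V_i$. But every edge within these triples belongs to Client or is one of the $e_j$ with $j<i$, and $e_i$ is neither.
\end{proof}

Let $G$ be Client's graph, and let $h$ be an offered edge that is crucial or ripening. We define a triangle tree $T_h$ as the component of $G+h$ containing $h$, together with the new crucial edge if $h$ is ripening.

\begin{lemma}\label{rigid}
The edge $h$ lies in a triangle of $T_h$. If $F$ is a factor of a set containing $V(T_h)$, and $F$ has at most two edges outside $G$, then $h\in F$.
\end{lemma}

\begin{proof}
We have seen the first statement for crucial edges. Suppose $h$ is ripening and is a bridge of $T_h$. The side of this bridge containing the new crucial edge $e$ is a triangle tree, and without $e$ it is a component of $G$. So $e$ was already crucial, a contradiction.

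No edge of $G$ leaves $V(T_h)$, so by Observation \ref{cut} no edge of $F$ does. Adding to $T_h$ the edges of $F$ inside $V(T_h)$ gives a graph of excess at most $2$. By Lemma \ref{two}, $F$ contains the factor of $T_h$, and hence contains $h$.
\end{proof}

\section{Proof of the lower bound}\label{sec3}

We write $G_i$ for the graph of Client at the end of round $i$.

\begin{defin}
A \textit{threat} is a free edge whose addition would complete a triangle-factor of $K_n$ in Client's graph. The \textit{danger} of an offered edge is $\infty$ if it is a threat. Otherwise, it is the number of threats there would be after Client took this edge and Waiter received the other one.
\end{defin}

\begin{str}\label{strat}
Client uses the first of the following rules that applies.
\begin{enumerate}
\item If exactly one offered edge is crucial, he takes the other one.
\item If exactly one offered edge is ripening, he takes the other one.
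\item He takes an offered edge of minimum danger.
\end{enumerate}
\end{str}

Under the first two rules Waiter receives a crucial or ripening edge. By Lemma \ref{rigid}, the edge that Client takes then has danger $0$. Thus \textit{Client takes an edge of minimum danger in every round}.

For the rest of the section, assume that Client follows Strategy \ref{strat} and that Waiter wins in round $R$. We will prove two statements about $G_R$.

\begin{prop}\label{few}
At most $\frac{m-1}2$ components of $G_R$ are triangle trees.
\end{prop}

\begin{prop}\label{endgame}
The graph $G_R$ has a component of excess at least $3$, or two components of excess at least $2$.
\end{prop}

Summing over the components $C$ of $G_R$, they give $$R=4m+\sum_C\big(\exc(C)-1\big)\geq4m+2-\Big\lfloor\frac{m-1}2\Big\rfloor=\Big\lfloor\frac76n\Big\rfloor+3,$$ which is the lower bound of Theorem \ref{main}.

\begin{proof}[Proof of Proposition \ref{few}]
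Let $C$ be a component of $G_R$ that is a triangle tree. Consider the first round after which some component $C'\subseteq C$ of Client's graph has a factor. Then $C'$ is a triangle tree. The edge just taken is not a bridge of $C'$, as otherwise both its sides would have had factors earlier. So that edge was crucial.

Client takes a crucial edge only if both offered edges are crucial. Hence, if the proposition fails, at least $m$ crucial edges are offered in pairs. By Lemma \ref{count}, exactly $m$ edges are then ever crucial, and no crucial edge is ever offered together with a non-crucial one.

Consider the round in which $e_m$ first becomes crucial. Let $G$ be Client's graph before it, let $g$ be the edge he takes, and let $h$ be the other offered edge. As $g$ is ripening, it is not crucial, so neither is $h$. By the second rule, $h$ is ripening as well. By Lemma \ref{count}, there are exactly three new vertices before this round, and both $T_g$ and $T_h$ contain all three.

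The set $V(T_g)$ consists of one or two components of $G$. If there are two, then $g$ is a bridge of $T_g-e_m$ that lies in a triangle of $T_g$. So $g$ and $e_m$ lie in the same triangle, and the two components have sizes $1$ and $2$ modulo $3$. By Lemma \ref{count}, each of them contains a new vertex. In either case, $V(T_g)$ is the union of the components of $G$ that contain a new vertex. The same holds for $V(T_h)$, so $V(T_g)=V(T_h)$.

The only edges of the factor of $T_g$ outside $G$ are $g$ and $e_m$. Neither is $h$, since $e_m$ is free after this round. This contradicts Lemma \ref{rigid}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{endgame}]
Suppose that the proposition fails. Let Client take $e$ and reject $f$ in round $R$. As he minimises the danger, both edges are threats. So there are triangle-factors $F_1\subseteq G_{R-1}+e$ and $F_2\subseteq G_{R-1}+f$ of $K_n$, with $e\in F_1\setminus F_2$ and $f\in F_2\setminus F_1$.

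Let $C$ be the component of $G_R$ containing $e$. Each triangle of $F_2$ is connected in $G_{R-1}$, so $F_1$ and $F_2$ restrict to two different factors of $V(C)$. Since $\exc(C)\leq2$, Lemma \ref{two} shows that $f$ lies inside $V(C)$, that $\exc(C)=2$, and that equality holds in that lemma for $C+f$. By our assumption, all other components of $G_R$ have excess at most $1$.

Label the six-vertex set given by Lemma \ref{two} as $U=\{a,b,c,x,y,z\}$, so that $F_1$ contains the triangles $abc,xyz$ and $F_2$ contains $abx,cyz$. Let $D$ be the union of these four triangles. Its ten edges are $ab$, $yz$ and the eight edges between $\{c,x\}$ and $\{a,b,y,z\}$, and both $e$ and $f$ are among these eight. Put $H_i=G_i[U]$, so that $$H_{R-1}=D-e-f.$$ This graph has no factor, because $G_{R-1}$ contains all triangles of $F_1$ outside $U$.

We first show that only the set $U$ matters.

\begin{claim}\label{local}
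A triangle-factor $F$ of $K_n$ with at most two edges outside $G_{R-1}$ contains all triangles of $F_1$ outside $U$.
\end{claim}

\begin{proof}[Proof of Claim \ref{local}]
By Observation \ref{cut}, no edge of $F$ leaves a component of $G_R$. Each bridge given by Lemma \ref{two} splits $V(C)$ into two sets of sizes divisible by $3$. At most three edges of $F$ can join these sets, so none does. These bridges separate $U$ and the other triangles of $F_1$ in $C$ from one another. Hence $F$ agrees with $F_1$ on $V(C)\setminus U$ and restricts to a factor of $U$.

Since $H_{R-1}$ has no factor, one of the edges of $F$ outside $G_{R-1}$ lies inside $U$. So adding $F$ to any other component of $G_R$ raises its excess to at most $2$. By Lemma \ref{two}, $F$ agrees with $F_1$ on that component too.
\end{proof}

From now on we identify such factors with their restrictions to $U$. Call a factor of $U$ \textit{near} a graph $H$ if it has at most two edges outside $H$.

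\begin{claim}\label{six}
Let $H$ be obtained from $H_{R-1}$ by deleting one edge, and suppose that at least four factors of $U$ are near $H$. Then there are exactly four, and each has exactly two edges outside $H$. Moreover, for one of them, these two edges belong to none of the other three.
\end{claim}

\begin{proof}[Proof of Claim \ref{six}]
There are ten factors of $U$. The four in which $c$ and $x$ share a triangle have only three edges in $D$, so they are not near $H$. Apart from $F_1$ and $F_2$, this leaves
\begin{align*}
X_1&=\{cay,xbz\}, & X_2&=\{cbz,xay\},\\
Y_1&=\{caz,xby\}, & Y_2&=\{cby,xaz\}.
\end{align*}
The edges of $X_i$ outside $D$ are $ay,bz$, and those of $Y_j$ are $az,by$. So one of these factors is near $H$ only if $H$ contains its other four edges.

Each of $X_1\cup X_2$ and $Y_1\cup Y_2$ contains all eight edges of $D$ at $c$ or $x$, including $e\notin H$. The near factors must therefore be $F_1$, $F_2$, one $X_i$ and one $Y_j$. Now $X_i\cup Y_j$ contains six of these eight edges, and $H_{R-1}$ has only six of them. So the deleted edge is $ab$ or $yz$, and it lies in both $F_1$ and $F_2$. Thus all four factors have exactly two edges outside $H$. The edges $ay,bz$ of $X_i$ belong to none of the other three.
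\end{proof}

Let $j\leq R-1$ be the first round after which there is a threat. Suppose Client takes $g$ and rejects $h$ in this round. Neither edge is a threat, but both have positive danger. So there are triangle-factors $F_g$ and $F_h$ of $K_n$, each with exactly two edges outside $G_{j-1}$, such that $g\in F_g\setminus F_h$ and $h\in F_h\setminus F_g$.

By Claim \ref{local}, $g$ and $h$ lie inside $U$. The second edge of $F_g$ outside $G_{j-1}$ also lies inside $U$, as $H_j$ has no factor. Hence $G_{j-1}$ already contains all triangles of $F_1$ outside $U$. Two different factors of $U$ have ten edges in their union, so $H_{j-1}$ has at least six edges and $H_j$ has at least seven.

Let $l$ be the round in which Client takes his eighth edge inside $U$, so that $j\leq l\leq R-1$. Call this edge $g'$, let $h'$ be the edge offered with it, and put $H=H_{l-1}$. After round $l$, both $e$ and $f$ are threats. So $g'$ has danger at least $2$, and therefore
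\begin{equation}\label{danger}
h'\text{ has danger at least }2.
\end{equation}
The factors $F_1,F_2$ are near $H$, and they contain neither $h$ nor $h'$, as these edges go to Waiter. By Claim \ref{local}, any factor that $h'$ would complete, or would leave one edge short, is near $H$ as well.

Suppose first that $l=j$. There were no threats before this round, so $F_1$ and $F_2$ both contain $g'$. For the same reason, \eqref{danger} gives two further factors near $H$ that both contain $h'$. Each of these four factors shares an edge outside $H$ with another one, contrary to Claim \ref{six}.

Now suppose that $l>j$, so that $H=H_j$. Then $F_g$ has only one edge outside $H$, and by Claim \ref{six} at most three factors are near $H$. These must be $F_1$, $F_2$ and $F_h$, and the last one contains Waiter's edge $h$. As neither $F_1$ nor $F_2$ contains $h'$, the edge $h'$ is not a threat. At least one of them contains $g'$, because $g'\in D$. So giving $g'$ to Waiter would leave at most one threat, contrary to \eqref{danger}.
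\end{proof}

\section{Proof of the upper bound}\label{sec4}

Waiter maintains a growing family of disjoint triangles in Client's graph, whose vertices we call \textit{covered}. A vertex set is \textit{clean} if all edges inside it are free. A \textit{dead path} is a path $sot$ on uncovered vertices in Client's graph such that $st$ belongs to Waiter. We call $o$ its \textit{centre}. Waiter uses three procedures.

\smallskip
\noindent\textbf{Opening} (five rounds). Let $P$ be a clean set of at least eight uncovered vertices, and let $o_1,o_2\in P$. In two rounds, Waiter offers four edges from $o_1$ to $P\setminus\{o_1,o_2\}$, and Client gets a path $s_1o_1t_1$. In two more rounds she offers four edges from $o_2$ to $P\setminus\{o_1,o_2,s_1,t_1\}$, and Client gets a path $s_2o_2t_2$. She then offers $s_1t_1$ and $s_2t_2$. One path becomes a triangle, which she adds to her family, and the other becomes a dead path. The rest of $P$ is clean, and at most two of its vertices have a claimed edge to the dead path.

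\smallskip
\noindent\textbf{Repair} (two rounds). Waiter first offers either two edges from one uncovered vertex to the centres of two dead paths, or two edges from two uncovered vertices to the centre of one dead path. Here all edges between these vertices and these paths must be free. Suppose Client takes the edge from $d$ to the centre of $sot$. Waiter then offers $ds$ and $dt$, and by symmetry we may assume he takes $ds$. She adds the triangle $dos$ to her family, and we say that $t$ is \textit{released}. Note that Client owns the edge $to$ from the released vertex to the new triangle. Each of the four offered edges has a covered end.

\smallskip
\noindent\textbf{Step} (seven rounds). In a clean set $P$ of at least ten uncovered vertices, Waiter plays an opening. At least two of the remaining vertices of $P$ have only free edges to the dead path, and she uses them to repair it. A step covers six vertices, including the two vertices $o_1,o_2$ of her choice. It releases one vertex and leaves the uncovered part of $P$ clean.

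\smallskip
The step is essentially the procedure of Clemens et al.\ \cite{clemens}. It gives the first half of the next observation.

\begin{obs}\label{mono}
For $n\geq6$ divisible by $3$, we have $\tau(n+6)\leq\tau(n)+7$ and $\tau(n+3)\leq\tau(n)+4$.
\end{obs}

\begin{proof}
For the second inequality, Waiter offers six edges at a vertex $o$ in three rounds, so that Client gets edges $od,os,ot$. She then offers $ds$ and $dt$. Client obtains a triangle, and the other $n$ vertices form a clean set.
\end{proof}

It is therefore enough to prove the following.

\begin{prop}\label{odd}
If $n\equiv3\pmod6$ and $n\geq1.7\cdot10^6$, then $\tau(n)\leq\frac76n+\frac72$.
\end{prop}

Indeed, for odd $n$ this bound equals $\lfloor\frac76n\rfloor+4$, and for even $n$ it gives $\tau(n)\leq\tau(n-3)+4\leq\frac76n+4$.

We start with the end of the game. The next lemma asks nothing of the edges $ac$ and $bc$.

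\begin{lemma}\label{finish}
Suppose that $a,b,c$ are the only uncovered vertices and that Client owns $ab$. Suppose also that Waiter's family contains six triangles $T_i=x_iy_iz_i$, $1\leq i\leq6$, such that
\begin{itemize}
\item Client owns $bx_i$ for every $i$;
\item all edges between two different $T_i$, and all edges from $a$ or $c$ to any $T_i$, are free.
\end{itemize}
Then Waiter wins within six more rounds.
\end{lemma}

\begin{proof}
In each of the first four rounds, symmetry lets us assume that Client takes the edge listed first. Waiter offers, in this order, $$\{cz_1,cz_2\},\qquad\{cz_3,cz_4\},\qquad\{cy_1,cy_3\},\qquad\{ax_5,ax_6\}.$$ Client now owns the triangles $cy_1z_1$ and $abx_5$. Each of the following three sets of free edges would complete a triangle-factor.
\begin{itemize}
\item The edge $ax_1$: replace $T_1$ by $abx_1$ and $cy_1z_1$.
\item The edges $cy_5,cz_5$: replace $T_5$ by $abx_5$ and $cy_5z_5$.
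\item The edges $x_1y_5,x_1z_5$: replace $T_1$ and $T_5$ by $abx_5$, $cy_1z_1$ and $x_1y_5z_5$.
\end{itemize}
In the fifth round Waiter offers $cy_5$ and $x_1y_5$. If Client takes $cy_5$, she wins by offering $ax_1$ and $cz_5$. Otherwise she wins by offering $ax_1$ and $x_1z_5$.
\end{proof}

It remains to reach this position without losing any time.

\begin{proof}[Proof of Proposition \ref{odd}]
Waiter plays in five stages.

\smallskip
\noindent\textit{Stage I: preparing the vertex $b$.} Fix a set $A_0$ of $10^6$ vertices. For $i=1,\dots,6$, Waiter splits $A_{i-1}$ into groups of ten, plays one step in each group, and lets $A_i$ be the set of vertices released by these steps. This is possible because the set of uncovered vertices is clean after every step. Altogether she plays $111111$ steps, and $A_6$ consists of one vertex $b$.

Let $T_i$ be the triangle created by the repair that released $b$ for the $i$th time. It has a vertex $x_i$ joined to $b$ in Client's graph. We check that all edges between different $T_i$ are free. Let $p\in T_i$ and $q\in T_j$, where $i<j$. Both vertices lie in $A_{i-1}$, and each group releases only one vertex, so they did not share a group before $A_{i-1}$ was split. In that split, $p$ is in the group that releases $b$, while $q$ is released by another group. After that, $p$ is covered. So $pq$ was never offered.

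Let $B$ consist of $b$ and the vertices of $T_1,\dots,T_6$. Waiter offers no further edges at $B$ until Stage V. She \textit{marks} the $333333$ uncovered vertices of $A_0$ other than $b$.

\smallskip
\noindent\textit{Stage II: reserving three dead paths.} Waiter takes three disjoint sets of eight vertices outside $A_0$ and plays an opening in each. This produces dead paths $Q_1,Q_2,Q_3$. She marks the two remaining uncovered vertices of each set.

Let $P$ be the set of uncovered vertices other than $b$ and those of $Q_1,Q_2,Q_3$. It is clean, and its unmarked vertices are not incident with any claimed edge. We have $|P|=n-666685\equiv2\pmod6$.

\smallskip
\noindent\textit{Stage III: covering most of $P$.} Waiter plays steps in the uncovered part of $P$ until eight vertices remain. As long as she can, she chooses marked vertices as $o_1,o_2$. There are $333339$ marked vertices, and the number of steps is $(|P|-8)/6\geq166670$, so all marked vertices get covered. The remaining eight vertices therefore lie outside $A_0$, form a clean set, and have only free edges to $Q_1,Q_2,Q_3$.

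\smallskip
\noindent\textit{Stage IV: the last four repairs.} Waiter plays an opening in these eight vertices. This leaves a dead path $Q_0$ and two vertices $d_1,d_2$. All edges between different dead paths are free, and so are all edges from $d_1,d_2$ to $Q_1,Q_2,Q_3$.

Waiter plays a repair by offering the edges from $d_1$ to the centres of $Q_1$ and $Q_2$. She plays another by offering the edges from $d_2$ to the centres of the two paths among $Q_1,Q_2,Q_3$ that are still unrepaired. Now $d_1,d_2$ are covered, and the two released vertices have only free edges to the two remaining dead paths.

She uses these two vertices to repair one of those paths. The unused vertex and the newly released one have only free edges to the last dead path, and she uses them to repair it. Apart from $b$, exactly two vertices $u,v$ are now uncovered. They lie outside $A_0$, so all their edges to $B$ are free.

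So far Waiter has played equally many openings and repairs. An opening and a repair together take seven rounds and cover six vertices. So exactly $\frac76(n-3)$ rounds have been played.

\smallskip
\noindent\textit{Stage V: the last three vertices.} Waiter offers $bu$ and $bv$. Call the edge that Client takes $ba$, and call the other uncovered vertex $c$. Lemma \ref{finish} now applies, so she wins within $$\frac76(n-3)+1+6=\frac76n+\frac72$$ rounds in total.
\end{proof}

This completes the proof of Theorem \ref{main}. Observation \ref{mono} narrows the possibilities a little further.

\begin{cor}\label{periodic}
There are constants $c_0,c_3\in\{3,4\}$ with $c_0\leq c_3$ such that $\tau(n)=\lfloor\frac76n\rfloor+c_r$ for all sufficiently large $n\equiv r\pmod6$, where $r\in\{0,3\}$.
\end{cor}

\begin{proof}
By the first inequality of Observation \ref{mono}, the difference $\tau(n)-\lfloor\frac76n\rfloor$ is non-increasing along each of the two residue classes. By Theorem \ref{main} it is eventually constant, with value $3$ or $4$. For $n\equiv3\pmod6$ we have $\lfloor\frac76(n+3)\rfloor=\lfloor\frac76n\rfloor+4$, so the second inequality gives $c_0\leq c_3$.
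\end{proof}

The exact duration of the game for large $n$ thus comes down to deciding whether $(c_0,c_3)$ is $(3,3)$, $(3,4)$ or $(4,4)$. We leave this question open.

\end{document}
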